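\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Half}{\mathbb{H}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\chord}{\mathrm{chord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ee}{\varepsilon}

\title{A short proof that radial loop-erased random walk converges in the natural parametrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler and Viklund proved that radial loop-erased random walk, parametrized by rescaled length, converges to radial SLE$_2$ parametrized by Minkowski content. We give a shorter derivation of this theorem from its chordal counterpart. By Fatou's lemma it suffices to bound the density of the radial walk with respect to the chordal walk from below, and the bound follows from known asymptotics for the Green's function and its monotonicity in the domain.
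\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

Let $D$ be a bounded simply connected domain with analytic boundary that contains the origin, and approximate it by a piece of the grid $N^{-1}\Z^2$. A loop-erased random walk (LERW) in this approximation is \emph{chordal} if it joins two boundary points and \emph{radial} if it joins a boundary point to the origin. Lawler, Schramm and Werner \cite{LSW} identified the scaling limit of LERW, up to reparametrization, as SLE$_2$. Lawler and Viklund \cite{LV} showed that the chordal walk converges in the natural parametrization: if each step takes time proportional to $N^{-5/4}$, the limit is SLE$_2$ parametrized by $5/4$-dimensional Minkowski content. In \cite{LVrad} they deduced the same for the radial walk. This note gives a shorter proof of the radial theorem.

We keep the outline of \cite{LVrad}. Until the path comes near the origin, the radial law is compared with the chordal law through a density, and the rest of the path is shown to be negligible. The form of the densities and the idea of evaluating them with the estimates of Kozdron and Lawler \cite{KL} also come from there. In \cite{LVrad} the discrete and continuous densities reweight a Markovian coupling built in the proof of the chordal theorem. They must therefore be shown to be bounded and uniformly close, outside events that are unlikely for both radial laws.

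Our observation is that an asymptotic \emph{lower} bound on the discrete density, along each convergent sequence of paths, is enough. Fatou's lemma turns it into an inequality between probability measures, which must be an equality. The lower bound is the easy direction, because the Green's function increases with the domain. So we use the chordal theorem only through its statement. We need no Markovian coupling, no uniform control of the densities, no earlier convergence theorem for the radial walk, and no one-point estimate for radial SLE or radial LERW. No result proved in \cite{LVrad} is assumed.

This use of Fatou's lemma is the classical argument behind Scheff\'e's lemma and Le Cam's contiguity lemmas. Changes of measure are also used to pass from chordal LERW to related models, modulo reparametrization, by Chelkak and Wan \cite{CW} and by Karrila \cite{Kar}.

\subsection{Notation}

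Let $\A$ be the family of finite sets $A\subset\Z^2$ containing $0$ such that $A$ and $\Z^2\smallsetminus A$ are connected. We write $D_A$ for the interior of the union of the closed unit squares centered at the points of $A$. For a nearest-neighbor walk $\lambda$, let $|\lambda|$ be its number of steps. The Green's function $G_A(x,y)$ is the sum of $4^{-|\lambda|}$ over the walks from $x$ to $y$ in $A$. It is symmetric in $x,y$ and increasing in $A$.

LERW from $x$ to $y$ in $A$ is the chronological loop-erasure of such a walk, chosen with probability $4^{-|\lambda|}/G_A(x,y)$. It equals a given self-avoiding walk $\eta=[\eta_0,\dots,\eta_k]$ from $x$ to $y$ with probability
\begin{equation}\label{law}
\frac{4^{-|\eta|}\Lambda_\eta(A)}{G_A(x,y)},\qquad
\Lambda_\eta(A)=\prod_{j=0}^{k}G_{A\smallsetminus\{\eta_0,\dots,\eta_{j-1}\}}(\eta_j,\eta_j).
\end{equation}
The product is the exponential of the measure of the loops in $A$ that meet $\eta$, so it does not depend on the order of the vertices \cite[Chapter 9]{LL}.

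Let $A_N$ be the largest $A\in\A$ with $\overline{D_A}\subset ND$. Fix $a\in\partial D$ and any boundary edges $a_N$ of $A_N$, identified with their midpoints, such that $a_N/N\to a$. Let $a_N^+$ be the endpoint of $a_N$ in $A_N$. Radial LERW is the half-edge from $a_N$ to $a_N^+$ followed by LERW from $a_N^+$ to $0$ in $A_N$. Its law is $\Prob_N^\rad$. A lattice path $\eta$ is traversed at unit speed and rescaled to
\[
\check\eta(t)=N^{-1}\eta(c_*N^{5/4}t),
\]
where $c_*$ is the universal constant of the chordal theorem (Theorem~\ref{chordal} below).

Let $\mu^\rad$ be the law of radial SLE$_2$ in $D$ from $a$ to $0$, parametrized so that $\gamma[0,t]$ has $5/4$-dimensional Minkowski content $t$ for all $t$ less than the duration $t_\gamma$ \cite{LR}. This curve is simple, lies in $D\smallsetminus\{0\}$ for $0<t<t_\gamma$, and tends to $0$ as $t\uparrow t_\gamma$ \cite{RS,Law13}. We will see that $t_\gamma<\infty$.

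\subsection{Statements}

For continuous curves $\gamma^j:[0,t_j]\to\C$, $j=1,2$, put
\[
\rho(\gamma^1,\gamma^2)=\inf_\alpha\Big\{\sup_{t\le t_1}|\alpha(t)-t|+\sup_{t\le t_1}|\gamma^1(t)-\gamma^2(\alpha(t))|\Big\},
\]
where $\alpha$ ranges over the increasing homeomorphisms from $[0,t_1]$ onto $[0,t_2]$.

\begin{thm}[Lawler--Viklund]\label{main}
The law of $\check\eta$ under $\Prob_N^\rad$ converges weakly to $\mu^\rad$ for the metric $\rho$. Moreover, given $\ee>0$, for all large $N$ one can couple $\check\eta$ with a curve $\gamma$ of law $\mu^\rad$ so that $\Prob\{\rho(\gamma,\check\eta)>\ee\}<\ee$.
\end{thm}

We will work with
\[
\hat\rho(\gamma^1,\gamma^2)=|t_1-t_2|+\sup_{t\ge0}|\gamma^1(t\wedge t_1)-\gamma^2(t\wedge t_2)|.
\]
Since every curve is uniformly continuous, $\rho$ and $\hat\rho$ have the same convergent sequences, so they define the same separable topology. Let $r_0=\dist(0,\partial D)/5$. For $0<r<r_0$ and a curve $\gamma$, let
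\[
\sigma_r=\sigma_r(\gamma)=\inf\{t:|\gamma(t)|\le r\}\in[0,\infty].
\]
When $\sigma_r<\infty$, write $\gamma^{(r)}$ for the restriction of $\gamma$ to $[0,\sigma_r]$. The theorem follows from two propositions, proved in Sections~\ref{sect:fatou} and~\ref{sect:end} respectively.

\begin{prop}\label{stopped}
For almost every $r\in(0,r_0)$, the law of $\check\eta^{(r)}$ under $\Prob_N^\rad$ converges weakly to the law of $\gamma^{(r)}$ under $\mu^\rad$.
\end{prop}

\begin{prop}\label{end}
For every $\ee>0$,
\[
\lim_{r\to0}\ \limsup_{N\to\infty}\ \Prob_N^\rad\{\hat\rho(\check\eta,\check\eta^{(r)})>\ee\}=0.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
We only use radii $r$ for which the convergence in Proposition~\ref{stopped} holds. For each of them the times $\sigma_r(\check\eta)$ are tight, so by Proposition~\ref{end} the durations $t_{\check\eta}$ are tight. Since
\[
\mu^\rad\{\sigma_r>L\}\le\liminf_{N\to\infty}\Prob_N^\rad\{t_{\check\eta}>L\}
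\]
for all such $r$ and all $L$, the time $t_\gamma=\lim_{r\to0}\sigma_r(\gamma)$ is almost surely finite. Hence $\gamma^{(r)}\to\gamma$ almost surely as $r\to0$.

Let $f$ be bounded and $\hat\rho$-Lipschitz. In $\E_N^\rad[f(\check\eta)]-\mu^\rad[f(\gamma)]$, replace the curves by $\check\eta^{(r)}$ and $\gamma^{(r)}$. The new difference tends to $0$ as $N\to\infty$, and the error made tends to $0$ when $N\to\infty$ and then $r\to0$. This proves weak convergence. Skorokhod's representation theorem gives the coupling.
\end{proof}

\section{Radial and chordal laws}\label{sect:compare}

Fix $r\in(0,r_0)$, a point $b\in\partial D\smallsetminus\{a\}$, and boundary edges $b_N$ of $A_N$ with $b_N/N\to b$. Let $\mu^\chord$ be the law of chordal SLE$_2$ in $D$ from $a$ to $b$, parametrized by Minkowski content. It is carried by simple curves that meet $\partial D$ only at their endpoints \cite{RS}. Let $\Prob_N^\chord$ be the law of LERW in $A_N$ from $a_N^+$ to $b_N^+$, extended by half-edges to $a_N$ and $b_N$. We always take $N$ large.

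\subsection{The density for SLE}

Let $F=F_0$ map $D$ conformally onto the upper half-plane $\Half$, with $F(a)=0$ and $F(b)=\infty$. Suppose $\gamma[0,t]$ is a simple arc from $a$ that otherwise lies in $D\smallsetminus\{0\}$. Let $F_t$ be the conformal map of $D\smallsetminus\gamma[0,t]$ onto $\Half$ with $F_t(\gamma(t))=0$ and $F_t(z)/F(z)\to1$ as $z\to b$. Put
\[
S_t=\sin\arg F_t(0),\qquad Y_t=\Im F_t(0),\qquad M_t=\frac{S_t^2}{S_0^2}\,\frac{Y_0}{Y_t}.
\]

By Schramm and Wilson \cite[Theorems 3 and 6]{SW}, with $\kappa=2$ and one force point $F(0)$ of weight $\kappa-6=-4$, the process $Y_t/|F_t(0)|^2=S_t^2/Y_t$ is a local martingale for chordal SLE$_2$, and weighting by it produces radial SLE$_2$ aimed at $0$. Thus, for measurable $f\ge0$,
\begin{equation}\label{sle}
\mu^\rad[f(\gamma^{(r)})]=\mu^\chord[M_{\sigma_r}\,f(\gamma^{(r)});\ \sigma_r<\infty].
\end{equation}
To justify stopping at $\sigma_r$, restrict both sides to the event that $Y_{\sigma_r}>1/n$ and that $F(\gamma[0,\sigma_r])$ has half-plane capacity less than $n$. Until one of these bounds fails, $M$ is bounded, so Girsanov's theorem applies. Under either law these events increase to $\{\sigma_r<\infty\}$, and monotone convergence gives \eqref{sle}. The parametrization plays no role, since the content is determined by the stopped path.

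\subsection{The density for loop-erased walk}

Write $A,a^+,b^+$ for $A_N,a_N^+,b_N^+$. Let $\omega$ be a self-avoiding walk in $A$ from $a^+$, and let $x,y\in A\smallsetminus\omega$ with $x$ adjacent to the last vertex of $\omega$. Summing \eqref{law} over all continuations, we see that LERW from $a^+$ to $y$ begins with $\omega$ followed by $x$ with probability
\begin{equation}\label{initial}
4^{-|\omega|-1}\Lambda_\omega(A)\,\frac{G_{A\smallsetminus\omega}(x,y)}{G_A(a^+,y)}.
\end{equation}

Now let $\eta$ be a chordal path with $\sigma_r(\check\eta)<\infty$. Let $x$ be its first vertex with $|x|\le rN$, and let $\omega$ be the walk from $a^+$ that precedes $x$. The pair $(\omega,x)$ determines $\check\eta^{(r)}$. Let $V$ be the component of $A\smallsetminus\omega$ containing $x$. It contains all lattice points $z$ with $|z|\le rN$, and it contains the rest of $\eta$ up to $b^+$. Since $\omega$ is attached to the complement of $A$, we have $V\in\A$. The ratio of the probabilities \eqref{initial} for $y=0$ and $y=b^+$ is
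\begin{equation}\label{density}
M^N(\eta)=\frac{G_V(x,0)}{G_V(x,b^+)}\,\frac{G_A(a^+,b^+)}{G_A(a^+,0)}.
\end{equation}
Summing over the pairs $(\omega,x)$ that the chordal walk can produce gives, for $f\ge0$,
\begin{equation}\label{lerw}
\E_N^\rad[f(\check\eta^{(r)})]\ \ge\ \E_N^\chord[M^N f(\check\eta^{(r)});\ \sigma_r<\infty].
\end{equation}

The following deterministic lemma is all we need to know about $M^N$. It is proved in Section~\ref{sect:lemma}.

\begin{lemma}\label{lower}
Let $\gamma$ be a simple curve from $a$ to $b$ that lies in $D$ apart from its endpoints. Let $\eta_N$ be self-avoiding paths in $A_N$ from $a_N$ to $b_N$ such that $\hat\rho(\check\eta_N,\gamma)\to0$ and $\sigma_r(\check\eta_N)\to\sigma_r(\gamma)<\infty$. Then
\[
\liminf_{N\to\infty}M^N(\eta_N)\ge M_{\sigma_r}(\gamma).
\]
\end{lemma}

\section{Regularity near the target: proof of Proposition~\ref{end}}\label{sect:end}

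Let $C_n=\{z\in\Z^2:|z|\le n\}$. For an integer $l\ge1$, let $L_l$ be the loop-erasure of a simple random walk from $0$ run until it leaves $C_{4l}$. We use two known facts, in which $c$ is a universal constant.
\begin{enumerate}
\item[(i)] $\E|L_l|\le c\,l^{5/4}$. This comes from \cite{Law14,Mas}; it is stated in this form in \cite[(1.1)]{BCK}.
\item[(ii)] Let $U_1,U_2\supset C_{4l}$. Condition a simple random walk from $0$ to leave $U_1$ before it leaves $U_2$, stop it on leaving $U_1$, and erase its loops. Up to the first exit from $C_l$, the law of the resulting path is at most $c$ times that of $L_l$ \cite[Corollaries 3.4 and 3.5]{BM}.
\end{enumerate}

List $a^+$ first in the product in \eqref{law}, and then the other vertices in reverse order. This shows that the reversal of LERW from $a^+$ to $0$ has the law of the loop-erasure of $X$, where $X$ is a simple random walk from $0$ conditioned to hit $a^+$ before leaving $A$ and stopped at $a^+$. We realize radial LERW in this way.

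Fix $0<r<s<\min\{r_0,\ee/5\}$ and put $l=\lceil sN\rceil$. Let $\beta$ be the loop-erasure of $X$ up to its first exit from $C_l$. By (i), and (ii) with $U_1=A\smallsetminus\{a^+\}$ and $U_2=A$,
\begin{equation}\label{length}
\E|\beta|\le c^2\,l^{5/4}.
\end{equation}

Let $E$ be the event that $X$ visits $C_{rN}$ after leaving $C_l$. The walk $X$ is the Doob transform of simple random walk by $h(z)=\Prob^z\{\text{hit $a^+$ before leaving $A$}\}$. This function is harmonic in $C_{4l}$, so Harnack's inequality gives $h\le c'h(0)$ on $C_l$, with $c'$ universal. Choose $R$ with $D\subset\{|z|<R\}$. Stopping the walk at the visit that defines $E$, we get
\[
\Prob(E)\le c'\max_{l<|z|\le l+1}\Prob^z\{\text{hit $C_{rN}$ before leaving $C_{RN}$}\}
\ \xrightarrow[N\to\infty]{}\ c'\,\frac{\log(R/s)}{\log(R/r)}.
\]

The loop-erasure is a subsequence of $X$. Hence, off $E$, its last visit to $C_{rN}$ precedes its first exit from $C_l$. The part of $\check\eta$ after time $\sigma_r$ is then contained in $N^{-1}\beta$, so that
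\[
\hat\rho(\check\eta,\check\eta^{(r)})\le\frac{|\beta|}{c_*N^{5/4}}+\frac{2(l+1)}{N}.
\]
The last term is less than $\ee/2$ for large $N$. By \eqref{length} and Markov's inequality,
\[
\limsup_{N\to\infty}\Prob_N^\rad\{\hat\rho(\check\eta,\check\eta^{(r)})>\ee\}
\le\frac{2c^2s^{5/4}}{c_*\ee}+c'\,\frac{\log(R/s)}{\log(R/r)}.
\]
Let $r\to0$ and then $s\to0$. \qed

\section{Change of measure: proof of Proposition~\ref{stopped}}\label{sect:fatou}

We recall the chordal theorem \cite[Theorem 1.1 and its complete statement in Section 2]{LV}.

\begin{thm}[Lawler--Viklund]\label{chordal}
There is a universal constant $c_*\in(0,\infty)$ such that, for $D,A_N,a_N,b_N$ as above, the law of $\check\eta$ under $\Prob_N^\chord$ converges weakly to $\mu^\chord$ for the metric $\rho$.
\end{thm}

By Skorokhod's theorem we can realize chordal walks $\eta_N$ and a chordal SLE$_2$ curve $\gamma$ on one probability space, with $\hat\rho(\check\eta_N,\gamma)\to0$ almost surely. For $r_1<r<r_2$ we then have
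\[
\sigma_{r_2}(\gamma)\le\liminf_{N\to\infty}\sigma_r(\check\eta_N)\le\limsup_{N\to\infty}\sigma_r(\check\eta_N)\le\sigma_{r_1}(\gamma).
\]
The monotone function $r\mapsto\sigma_r(\gamma)\in[0,\infty]$ has at most countably many discontinuities. By Fubini's theorem, almost every $r$ is almost surely a point of continuity. Fix such an $r$. Almost surely on $\{\sigma_r(\gamma)<\infty\}$, we have $\sigma_r(\check\eta_N)\to\sigma_r(\gamma)$ and hence $\check\eta_N^{(r)}\to\gamma^{(r)}$.

Let $f$ be a continuous function of curves with $0\le f\le1$. We apply \eqref{lerw}, then Fatou's lemma with Lemma~\ref{lower}, and then \eqref{sle}:
\begin{align*}
\liminf_{N\to\infty}\E_N^\rad[f(\check\eta^{(r)})]
&\ge\liminf_{N\to\infty}\E\big[M^N(\eta_N)\,f(\check\eta_N^{(r)});\ \sigma_r(\check\eta_N)<\infty\big]\\
&\ge\E\big[M_{\sigma_r}(\gamma)\,f(\gamma^{(r)});\ \sigma_r(\gamma)<\infty\big]\\
&=\mu^\rad[f(\gamma^{(r)})].
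\end{align*}
Both radial laws are probability measures under which $\sigma_r<\infty$. The same inequality for $1-f$ therefore gives the matching bound on the upper limit. \qed

\section{Proof of Lemma~\ref{lower}}\label{sect:lemma}

For $V\in\A$, let $\varphi_V:D_V\to\Disk$ be the conformal map onto the unit disk with $\varphi_V(0)=0$ and $\varphi_V'(0)>0$. We use the following qualitative form of the estimates of Kozdron and Lawler \cite[Theorem 1.1 and (40)--(41)]{KL}. For \eqref{kl1} see also \cite[Proposition 2.2]{LSW}.

\begin{thm}[Kozdron--Lawler]\label{kl}
Let $V_N\in\A$ with $\dist(0,\Z^2\smallsetminus V_N)\to\infty$. Let $x_N,y_N\in V_N$, where $x_N$ has a neighbor outside $V_N$, and suppose that $\varphi_{V_N}(x_N)\to\xi$ and $\varphi_{V_N}(y_N)\to w\ne\xi$. If $|w|<1$, then
\begin{equation}\label{kl1}
\frac{G_{V_N}(x_N,y_N)}{G_{V_N}(x_N,0)}\to\frac{1-|w|^2}{|\xi-w|^2}.
\end{equation}
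If instead $y_N$ also has a neighbor outside $V_N$, then
\begin{equation}\label{kl2}
\frac{G_{V_N}(x_N,y_N)}{G_{V_N}(x_N,0)\,G_{V_N}(0,y_N)}\to\frac{\pi}{|\xi-w|^2}.
\end{equation}
\end{thm}

Write $\sigma=\sigma_r(\gamma)$ and $D'=D\smallsetminus\gamma[0,\sigma]$. Let $\omega,x,V$ be associated with $\eta_N$ as in \eqref{density}; like $A,a^+,b^+$, they depend on $N$. Let $\varphi:D'\to\Disk$ be the conformal map with $\varphi(0)=0$ and $\varphi'(0)>0$, and put $\varphi_N(z)=\varphi_V(Nz)$.

We first check the hypotheses of Theorem~\ref{kl}. Each compact connected subset of $D'$ containing $0$ lies in $N^{-1}D_V$ for large $N$, and each point of $\partial D'$ is a limit of points outside $N^{-1}D_V$. By Carath\'eodory's kernel theorem, $\varphi_N\to\varphi$ locally uniformly in $D'$.

For $\sigma<u<t_\gamma$, the arc of $\check\eta_N$ from $x/N$ to $\check\eta_N(u)$ lies in $N^{-1}D_V$, and its diameter tends to $\diam\gamma[\sigma,u]$. By the Beurling estimate \cite[Section 3.8]{Law05}, the image under $\varphi_N$ of an arc of diameter $d$ has diameter $O(\sqrt{d/r})$, uniformly in $N$. Also $\varphi_N(\check\eta_N(u))\to\varphi(\gamma(u))$, because $\gamma(u)\in D'$. Letting $u\downarrow\sigma$, we obtain the first of the limits
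\[
\varphi_V(x)\to\varphi(\gamma(\sigma)),\qquad \varphi_V(b^+)\to\varphi(b).
\]
The second follows in the same way from the arc between $\check\eta_N(u)$ and $b^+/N$, with $u\uparrow t_\gamma$. Up to a rotation, $\varphi=(F_\sigma-F_\sigma(0))/(F_\sigma-\overline{F_\sigma(0)})$, and so
\[
|\varphi(\gamma(\sigma))-\varphi(b)|=2S_\sigma,\qquad
\frac{1-|\varphi(z)|^2}{|\varphi(b)-\varphi(z)|^2}=\frac{\Im F_\sigma(z)}{Y_\sigma}.
\]
All of this remains true with $(V,x,\sigma)$ replaced by $(A,a^+,0)$.

Applying \eqref{kl2} to $G_V(x,b^+)$ and $G_A(a^+,b^+)$ in \eqref{density} gives
\begin{equation}\label{reduced}
M^N(\eta_N)=[1+o(1)]\,\frac{S_\sigma^2}{S_0^2}\,\frac{G_A(b^+,0)}{G_V(b^+,0)}.
\end{equation}
To bound the last ratio, fix $z\in D'$ and let $z_N$ be a lattice point nearest to $Nz$. Since $V\subset A$, we have $G_V(b^+,z_N)\le G_A(b^+,z_N)$. Applying \eqref{kl1} to both sides,
\[
G_V(b^+,0)\,\frac{\Im F_\sigma(z)}{Y_\sigma}\le[1+o(1)]\,G_A(b^+,0)\,\frac{\Im F(z)}{Y_0}.
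\]
Take $z=F^{-1}(iy)$. As $y\to\infty$, the normalization of $F_\sigma$ gives $\Im F_\sigma(z)/\Im F(z)\to1$. Therefore
\[
\liminf_{N\to\infty}\frac{G_A(b^+,0)}{G_V(b^+,0)}\ge\frac{Y_0}{Y_\sigma},
\]
which together with \eqref{reduced} proves the lemma. \qed

\end{document}
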